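# Universality of the inverse eigenvalue problem for trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Wakhare solved the inverse eigenvalue problem for linear trees: the possible multiplicity lists obey a combinatorial rule, and the eigenvalues are constrained only by their order. We show that for general trees the problem is universal. Every semialgebraic relation defined over $\mathbb Q$ and invariant under shifting and scaling is the exact constraint on some of the eigenvalues in an ordered multiplicity list of a tree of diameter 8. The spaces of spectra realizing a list have arbitrary finite homotopy type. Deciding whether a tree realizes a given integer spectrum, or a given ordered or unordered multiplicity list, is complete for the existential theory of the reals.

## 1. Introduction

For a tree $T$, let $\mathcal S(T)$ be the set of real symmetric matrices whose nonzero off-diagonal entries correspond exactly to the edges of $T$. The diagonal is unrestricted. The inverse eigenvalue problem asks which spectra occur in $\mathcal S(T)$.

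For an ordered list $\mathbf m=(m_1,\dots,m_q)$ of positive integers with sum $|T|$, let $\Lambda(T,\mathbf m)$ be the set of sequences $\lambda_1<\dots<\lambda_q$ such that some $A\in\mathcal S(T)$ has each $\lambda_i$ as an eigenvalue of multiplicity $m_i$. Following [2], let $\mathrm{RS}(T,\mathbf m)$ be its quotient by shifts and positive scalings. We measure diameter in edges.

### Previous results

The problem has been solved for paths [4], for generalized stars and double generalized stars [6], and for spectra without repeated eigenvalues [10]. The maximum multiplicity of a tree is its path cover number [5]. The multiplicity lists of trees of diameter at most 5 are described in [8].

A tree is *linear* if its vertices of degree at least 3 lie on one path. Johnson, Li and Walker [7] and Johnson and Wakhare [9] showed that the lists of a linear tree are exactly those given by the Linear Superposition Principle, and that each can be realized with arbitrary increasing eigenvalues.

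For nonlinear trees, Barioli and Fallat [1] found a list that forces a linear relation among the eigenvalues. The strongest results in this direction are due to Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and Šmigoc [2]. They found particular nonlinear relations, a nonconvex space $\mathrm{RS}(T,\mathbf m)$, and one that is a single point.

Minimum rank is $\exists\mathbb R$-complete for general graphs, by a result of Grace, Hall, Jensen and Lawrence (see [13, problem A20]). For trees it is easy, by [5]. To my knowledge, no universality or hardness theorem was known for the inverse eigenvalue problem for trees.

### New results

**Theorem 1 (universality).**

(a) *Let $S\subseteq\{s\in\mathbb R^k:s_1<\dots<s_k\}$ be semialgebraic, defined over $\mathbb Q$, and invariant under shifts and positive scalings. There are a tree $T$ of diameter at most 8, a list $\mathbf m$, and indices $i_1<\dots<i_k$ such that*
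$$S=\{(\lambda_{i_1},\dots,\lambda_{i_k}):\lambda\in\Lambda(T,\mathbf m)\}.$$

(b) *Let $V$ be the real zero set of finitely many integer polynomials. There are a tree $T$ of diameter at most 8, a list $\mathbf m$, and an integer $N$ such that $\mathrm{RS}(T,\mathbf m)$ is homeomorphic to $V\times\mathbb R^N$.*

The hypotheses in (a) are necessary, by the Tarski–Seidenberg theorem and the invariance of $\mathcal S(T)$ under shifts and scalings. Thus (a) characterizes the relations that a multiplicity list of a tree can impose on a selection of its eigenvalues.

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems reducible in polynomial time to real solvability of integer polynomial equations [13].

**Theorem 2 (complexity).** *Given a tree $T$, it is $\exists\mathbb R$-complete to decide whether some matrix in $\mathcal S(T)$ has*

(a) *a given multiset of integers as its spectrum;*

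(b) *a given ordered multiplicity list;*

(c) *a given unordered multiplicity list.*

*Problems (b) and (c) remain $\exists\mathbb R$-complete for trees of diameter at most 8. All three are NP-hard for trees of diameter 4.*

For linear trees, a superposition table is a short, efficiently checkable certificate of realizability. By Theorem 2, no rule with this property exists for all trees unless $\mathrm{NP}=\exists\mathbb R$. Note also that 4 is the least diameter of a nonlinear tree.

**Corollary 3.** *The following hold for trees of diameter at most 8.*

(a) *Every finite simplicial complex is homotopy equivalent to some $\mathrm{RS}(T,\mathbf m)$.*

(b) *Every positive real algebraic number is forced, by some realizable ordered list, as a ratio of two differences of eigenvalues.*

(c) *Hilbert's tenth problem over $\mathbb Q$ reduces to deciding whether an ordered list can be realized with integer eigenvalues.*

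The recent preprint [12] states that no algorithm decides whether an integer polynomial has a rational zero. Given that result, the problem in (c) is undecidable. Nothing else here depends on [12].

### Method

The main difficulty is that a multiplicity list does not say which part of the tree produces which eigenvalue. Two lemmas in Section 3 overcome this. The first forces chosen subtrees to be spectrally extremal. The second encodes, in the multiplicities, the assignment of eigenvalues to those subtrees.

The recursion in Section 2 is classical; compare [10]. The identity in Section 4 is the mechanism behind the examples in [1, 2]. Simulating arithmetic by configurations follows von Staudt, Mnëv [11] and Shor [14].

## 2. Rooted trees and rational functions

For a finite set $X\subset\mathbb R$, put $p_X(z)=\prod_{x\in X}(z-x)$. Say that $Z$ *interlaces* $P$ if $|Z|=|P|+1$ and their elements strictly alternate. Let $\mathcal F$ be the set of functions $p_Z/p_P$ with $Z$ interlacing $P$. Inspecting the signs of residues shows that membership in $\mathcal F$ is equivalent to each of the representations
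$$f=z-\alpha-\sum_{y\in P}\frac{\nu(y)}{z-y},\qquad \alpha\in\mathbb R,\quad\nu(y)>0, \tag{1}$$
$$\frac1f=\sum_{y\in Z}\frac{\mu(y)}{z-y},\qquad \mu(y)>0,\quad\sum_y\mu(y)=1. \tag{2}$$

Let $T$ be rooted and $A\in\mathcal S(T)$. Let $T_v$ consist of $v$ and its descendants, and let $\chi_v$ be the characteristic polynomial of $A[T_v]$. Put $f_v=\chi_v/\prod_c\chi_c$, where $c$ runs over the children of $v$. Expanding the determinant gives
$$f_v=z-a_{vv}-\sum_c\frac{a_{vc}^2}{f_c}. \tag{3}$$

By induction, $f_v\in\mathcal F$. Write $Z_v$ and $P_v$ for its sets of zeros and poles, and $\mu_v$ for the vector in (2). Residues in (3) cannot cancel, so $P_v=\bigcup_cZ_c$. It follows that
$$\chi_v=p_{Z_v}I_v,\qquad\text{where}\qquad I_v=\frac{\prod_c p_{Z_c}}{p_{P_v}}\prod_c I_c \tag{4}$$
is a monic polynomial. We call $I_v$ the *inner polynomial*.

Let $h(v)$ be the height of $T_v$. Since $|Z_v|>|Z_c|$ for every child $c$, we have $|Z_v|\ge h(v)+1$. Equivalently,
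$$\deg I_v\le e(T_v):=|T_v|-h(v)-1.$$
Call $v$ *tight* if equality holds. Comparing cardinalities gives the following fact.

> **(T)** If $v$ is tight and $c$ is a child with $h(c)=h(v)-1$, then $c$ is tight and $Z_c=P_v$.

We use three simple constructions.

**Paths.** A path rooted at an end is always tight, with inner polynomial 1. Every $f\in\mathcal F$ with $j$ zeros occurs at the root of a path on $j$ vertices. Indeed, for $j>1$, (1) and (2) give $f=z-\alpha-w/f_1$ with $w>0$ and $f_1\in\mathcal F$ having $j-1$ zeros, and we can induct.

**Spiders.** A *$(j,d)$-spider* is a root $u$ with $d+1$ pendant paths of $j$ vertices each. If $u$ is tight, then $I_u=p_{P_u}^d$, by (T). Every $f\in\mathcal F$ with $j$ poles occurs as $f_u$: write $f=z-\alpha-w/f_1$, realize $f_1$ on every leg, and divide $w$ equally among the legs.

**Caps.** To *cap $T_v$ with $d\ge1$ paths*, add a new root $g$ whose children are $v$ and the ends of $d$ new paths, each on $h(v)+1$ vertices. If $g$ is tight, then so is $v$, and
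$$I_g=p_{Z_v}^d I_v. \tag{5}$$
Conversely, suppose $v$ is tight and $Z$ is any set interlacing $Z_v$. Then the matrix on $T_v$ extends to the cap with $Z_g=Z$, so that $g$ is tight. To see this, write $p_Z/p_{Z_v}$ in the form (1). Choose $a_{gv}\ne0$ so small that $\nu-a_{gv}^2\mu_v$ is positive, and divide this remainder equally among the $d$ paths.

## 3. Two forcing lemmas

Let $H_1,\dots,H_r$ be rooted trees with roots $g_1,\dots,g_r$. Let $e_1,\dots,e_n$ be nonnegative integers with sum $e=\sum_j e(H_j)$, and put $L=2+\sum_j|H_j|$.

Form a tree $T$ by joining a new root $\rho$ to all the $g_j$ and to
$$(n+1)(L+1)-\sum_j\bigl(h(g_j)+1\bigr)$$
new leaves. The list
$$\mathbf m=(1,\ L,\ e_1+1,\ L,\ e_2+1,\ \dots,\ L,\ e_n+1,\ L,\ 1)$$
has $2n+3$ entries and sum $|T|$.

**Lemma 4 (forcing tightness).** *Let $\lambda_1,\dots,\lambda_{2n+3}$ be distinct reals, in any order. Put $x_i=\lambda_{2i+1}$ for $1\le i\le n$. Let $E$ and $O$ be the sets of even-indexed and odd-indexed $\lambda$'s.*

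(a) *If $A\in\mathcal S(T)$ has these eigenvalues with multiplicities $\mathbf m$, then every $g_j$ is tight and*
$$\prod_j I_{g_j}=\prod_i(z-x_i)^{e_i}. \tag{6}$$

(b) *Suppose $\lambda$ is increasing, and there are matrices on the $H_j$ with tight roots that satisfy (6) and $Z_{g_j}\subseteq E$. Then $\lambda\in\Lambda(T,\mathbf m)$.*

*Proof.* (a) Put $I=\prod_jI_{g_j}$, so that $\deg I\le e$. By (4), the characteristic polynomial of $A$ is $p_{Z_\rho}DI$, where every root of $D$ lies in $P_\rho$. An eigenvalue outside $P_\rho$ therefore has multiplicity at most $1+e<L$. Hence $E\subseteq P_\rho$.

It follows that $Z_\rho$ has at least $n+2$ elements. All of them are eigenvalues outside $E$, so $Z_\rho=O$. Each $x_i$ is thus a simple root of $p_{Z_\rho}$ and not a root of $D$. Its multiplicity in $I$ is therefore $e_i$. Since $\sum e_i=e\ge\deg I$, we obtain (6), and every $g_j$ is tight.

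(b) Choose the diagonal entries of the new leaves in $E$ so that every $y\in E$ lies in $Z_c$ for exactly $L+1$ children $c$ of $\rho$. The number of leaves is exactly right for this. Each $y$ receives at least one leaf, since $r\le L$.

Write $p_O/p_E$ in the form (1), and set $a_{\rho\rho}=\alpha$. Choose the nonzero entries $a_{\rho g_j}$ so small that $\nu-\sum_j a_{\rho g_j}^2\mu_{g_j}$ is positive on $E$. Choose the entries on the leaf edges to supply this remainder. Then $f_\rho=p_O/p_E$, and the characteristic polynomial is $p_O\,p_E^L\prod_i(z-x_i)^{e_i}$. ∎

**Lemma 5 (forcing labels).** *Let $(Q_u)_{u\in U}$ be a finite family of subsets of $\{1,\dots,n\}$, each of size 1, 2 or 3. One can compute positive integers $d_u$, bounded by a polynomial in $n$ and $|U|$, with the following property. Suppose $x_1,\dots,x_n$ are distinct reals, $X_u\subset\mathbb R$, $|X_u|=|Q_u|$, and*
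$$\prod_u p_{X_u}^{d_u}=\prod_u\prod_{i\in Q_u}(z-x_i)^{d_u}.$$
*Then $X_u=\{x_i:i\in Q_u\}$ for every $u$.*

*Proof.* Put
$$R_u(t)=\prod_{i\in Q_u}(t-i)^2,\qquad t_0=2|U|(n+1)^6+1,\qquad d_u=R_u(t_0).$$
The assumed identity shows that each $X_u$ is contained in $\{x_1,\dots,x_n\}$. Comparing the multiplicities of $x_i$ shows that the integer polynomial
$$\sum_{u:\,x_i\in X_u}R_u(t)-\sum_{u:\,i\in Q_u}R_u(t)$$
vanishes at $t_0$. Its coefficients have absolute value less than $t_0$. A positive integer root of a nonzero integer polynomial divides its lowest nonzero coefficient, so this polynomial is zero.

Evaluate it at $t=i$. The second sum vanishes, and the terms of the first are nonnegative. Hence $x_i\in X_u$ implies $R_u(i)=0$, that is, $i\in Q_u$. Equality of cardinalities finishes the proof. ∎

### NP-hardness at diameter 4

In 3-Partition we are given positive integers $s_1,\dots,s_{3n}$ with sum $nB$ and $B/4<s_j<B/2$. The question is whether they can be divided into $n$ groups of sum $B$. This is NP-complete even for unary input [3].

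Let $H_j$ be the $(1,s_j)$-spider, which is a star, and put $e_i=B$. The resulting tree $T$ has diameter 4. A tight $H_j$ has inner polynomial $(z-a_j)^{s_j}$ for some $a_j$. So if $\mathbf m$ is realized in any order, (6) gives the required partition.

Conversely, suppose a partition is given, and put $\lambda_l=l$ for all $l$. If $j$ is in group $i$, give $H_j$ the pole $\lambda_{2i+1}$ and the zeros $\lambda_{2i},\lambda_{2i+2}$. Lemma 4(b) realizes this integer spectrum with ordered list $\mathbf m$. This proves the last assertion of Theorem 2.

## 4. Imposing cubic equations on eigenvalues

Consider the equation
$$(c_1-a)(c_2-a)(c_3-a)=(b_1-a)(b_2-a)(c_1+c_2+c_3-b_1-b_2-a). \tag{7}$$
It is preserved by every invertible affine map of the line.

A *cubic system* is a finite nonempty family of equations (7), in which each letter stands for one of the variables $x_1,\dots,x_n$. Ordering the variables by their indices, we require in each equation that
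$$c_1<b_1<c_2<b_2<c_3,\qquad b_1<a<b_2. \tag{8}$$
The letters $a$ and $c_2$ may stand for the same variable.

**Proposition 6.** *From a cubic system one can construct, in polynomial time, a tree $T$ of diameter at most 8 and a list $\mathbf m$ of length $2n+3$ with the following properties.*

(a) *If distinct reals $\lambda_1,\dots,\lambda_{2n+3}$, in any order, are the eigenvalues of a matrix in $\mathcal S(T)$ with multiplicities $\mathbf m$, then $x_i=\lambda_{2i+1}$ solves the system.*

(b) *Every increasing sequence $\lambda$ for which $x_i=\lambda_{2i+1}$ solves the system belongs to $\Lambda(T,\mathbf m)$.*

*Proof.* Put $B=\{b_1,b_2\}$ and $C=\{c_1,c_2,c_3\}$. For distinct values of the variables, (7) is equivalent to the existence of real $\alpha,w$ with
$$p_C=(z-\alpha)p_B-w(z-a). \tag{9}$$
Indeed, $p_C-(z-\alpha)p_B$ has degree at most 1 exactly when $\alpha=\sum c_i-\sum b_i$, and (7) then says that it vanishes at $a$. If the values are ordered as in (8), evaluating (9) at $b_2$ gives $w>0$.

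*Construction.* Write $C_j,B_j,a_j$ for the data of the $j$th equation. Apply Lemma 5 to the family of all the $C_j$ and $B_j$, obtaining integers $d_j$ and $d_j'$ respectively. Put $K=1+\sum_j(d_j+d_j')$.

For each $j$, take a vertex $v_j$ with $d_j'+1$ children, and label each child $u$ by the variable $a(u)=a_j$. Apply Lemma 5 again, to the singleton labels of all these children, obtaining integers $d_u$. Attach $Kd_u+1$ leaves to $u$. Finally, cap the tree rooted at $v_j$ with $d_j$ paths.

The result is a tree $H_j$ of height 3, with
$$e(H_j)=3d_j+2d_j'+K\sum_{u\text{ child of }v_j}d_u.$$
Define $e_i$ as the exponent of $z-x_i$ in
$$\prod_j p_{C_j}^{d_j}p_{B_j}^{d_j'}\cdot\Bigl(\prod_u(z-a(u))^{d_u}\Bigr)^K. \tag{10}$$
Then $\sum e_i=\sum e(H_j)$. Let $T$ and $\mathbf m$ be as in Lemma 4. The tree has polynomial size and diameter at most 8.

*Proof of (a).* By Lemma 4(a), all the roots $g_j$ are tight. By (T), (4), (5) and (6), the polynomial (10) equals
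$$\prod_j p_{Z_{v_j}}^{d_j}p_{P_{v_j}}^{d_j'}\cdot\Bigl(\prod_u p_{P_u}^{d_u}\Bigr)^K,$$
where $|Z_{v_j}|=3$, $|P_{v_j}|=2$ and $|P_u|=1$. In both expressions, every root of the first factor has multiplicity less than $K$. Reducing multiplicities modulo $K$ shows that the first factors agree, and hence so do the second.

Lemma 5 now gives $Z_{v_j}=C_j$, $P_{v_j}=B_j$ and $P_u=\{a(u)\}$. By (T), every child $u$ of $v_j$ has $f_u=p_{B_j}/(z-a_j)$. The recursion (3) at $v_j$ is therefore (9).

*Proof of (b).* Realize $f_u=p_{B_j}/(z-a_j)$ at each child $u$ of $v_j$. With $\alpha$ and $w>0$ from (9), put $a_{v_jv_j}=\alpha$ and $a_{v_ju}^2=w/(d_j'+1)$. Then $f_{v_j}=p_{C_j}/p_{B_j}$, so $v_j$ is tight.

Some four even-indexed $\lambda$'s interlace $C_j$. Extend the matrix to the cap with these as $Z_{g_j}$. The product of the inner polynomials is (10), and Lemma 4(b) applies. ∎

## 5. Universality

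### 5.1. A normal form

Let $F$ be a finite family of integer polynomials in $t_1,\dots,t_d$. We replace $F=0$ by a system $\Sigma$, with auxiliary variables, consisting of equations of two kinds:

- **(L)** $\xi_1+\xi_4=\xi_2+\xi_3$, where each $\xi_i$ is a variable or one of the constants $\pm1$;
- **(Q)** $32\eta=\xi^2$, where $\xi$ and $\eta$ are variables.

For each equation (Q), the system will also contain variables forced by equations (L) to equal $0$, $-\eta$ and $2\xi+\eta$.

**Lemma 7.** *One can compute such a system $\Sigma$ with these properties.*

1. *In every real solution, $F(t)=0$ and each auxiliary variable equals a fixed polynomial in $t$ with rational coefficients.*
2. *Every zero of $F$ in $(-1,1)^d$ extends to a solution with all variables in $(-1,1)$.*

*If the degrees and coefficients in $F$ are bounded, the construction takes polynomial time.*

*Proof.* The equation $\zeta+\zeta=1+(-1)$ defines 0, and $\xi+\xi=1+\zeta$ defines $1/2$. Equations $\xi+\xi'=\xi''+\zeta$ give sums, negatives and halves.

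To square $s\in(-1,1)$, apply (Q) to $\xi=s/4$ and double $\eta=s^2/512$ nine times. To multiply, use
$$ss'=(s/2+s'/2)^2-(s/2-s'/2)^2.$$
All intermediate values, including $-\eta$ and $2\xi+\eta$, lie in $(-1,1)$.

Write each polynomial as a sum of fewer than $2^a$ signed monomials, with repetitions, where $a\ge1$. Compute $2^{-a}$ times each term, add the results, and equate the sum to $\zeta$. All partial sums lie in $(-1,1)$. ∎

### 5.2. From the normal form to a cubic system

Taking $a=c_2$ in (7) gives, for distinct values of the variables,
$$c_1+c_3=b_1+b_2.$$
So for any four ordered variables we can require the outer pair and the inner pair to have equal sums, provided some variable lies between the inner pair. Call this a *sum relation*.

We build a cubic system whose main variables are called *points*. Each point has a nominal position.

**The ruler.** Take points $r_0,\dots,r_M$, with nominal positions $r_j=2j+1$. Here $M\ge4$ is large enough for the steps below, and can be taken linear in the size of $\Sigma$. Impose
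$$r_j+r_{j+3}=r_{j+1}+r_{j+2}\quad(0\le j\le M-3),\qquad r_0+r_4=r_1+r_3.$$
The first family makes the successive gaps periodic with period 2. The last equation makes the first and fourth gaps equal. Together they say exactly that the ruler is an arithmetic progression.

**Storage.** A *cell* is an interval $(o-1,o+1)$ with $o$ even and $2\le o\le2M$. To *store* a variable $\xi$ of $\Sigma$ at $o$, introduce a point with nominal position $o+\xi$. Each cell is used at most once. To store a constant $\pm1$ at $o$, use the ruler point at $o\pm1$.

Store every variable at least once. Whenever points $X,X'$ store the same variable at $o<o'$, impose
$$X+r'=r+X',$$
where $r,r'$ are the ruler points at $o+1,o'+1$. This sum relation says that the two stored values agree.

**Equations (L).** Choose unused cells centred at $o+4,o+8,o+12,o+16$. Store $\xi_1,\dots,\xi_4$ there in this order, and impose their sum relation.

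**Equations (Q).** Using new cells, store variables so as to obtain six points with the following nominal positions, relative to an even origin $o$:
$$c_1=-24+\xi,\quad b_1=-16,\quad c_2=-2+(2\xi+\eta),\quad a=0,\quad b_2=18-\eta,\quad c_3=24+\xi.$$
These are ordered as in (8). Impose (7) on them. Since $c_1+c_3-b_1-b_2=c_2$, equation (7) becomes
$$c_2(c_1c_3-2b_1b_2)=0.$$
For distinct points we have $c_2\ne a=0$. Also $c_1c_3-2b_1b_2=\xi^2-32\eta$. So this equation is equivalent to (Q).

**The order.** Order the points by nominal position. This order is the same for all stored values in $(-1,1)$. Insert one further variable, a *spacer*, between each two consecutive points. The spacers supply the middle variables of the sum relations.

Apply Proposition 6 to this system to obtain $T$ and $\mathbf m$. Put $W=\{t\in(-1,1)^d:F(t)=0\}$.

**Proposition 8.**

(a) *$\mathrm{RS}(T,\mathbf m)$ is homeomorphic to $W\times\mathbb R^N$ for some $N$.*

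(b) *$\Lambda(T,\mathbf m)$ has a rational point if and only if $W$ does.*

(c) *If $\mathbf m$ is realizable as an unordered list, then $F$ has a real zero with no coordinate equal to $\pm1$.*

*Proof.* Take any solution of the cubic system with distinct coordinates. An invertible affine map puts the ruler in its nominal position. The stored values then solve $\Sigma$. No stored variable equals $\pm1$, since its point differs from every ruler point. Together with Proposition 6(a), this proves (c).

If the solution is increasing, the affine map is increasing and every stored variable lies in $(-1,1)$. Conversely, by Lemma 7, each $t\in W$ determines correctly ordered positions for all the points, as polynomials in $t$ with rational coefficients.

By Proposition 6, we may therefore identify $\mathrm{RS}(T,\mathbf m)$ with the increasing sequences in which the points have these positions for some $t\in W$. The other entries are the spacers, the even-indexed eigenvalues and the two extreme eigenvalues. They are constrained only by order.

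Rescale each bounded interval between consecutive points to $(0,1)$. The other entries then range over a fixed product of open simplices and two open cones, which is homeomorphic to $\mathbb R^N$. This proves (a). When $t$ is rational, these entries can be chosen rational. Conversely, a rational sequence stays rational when its ruler is normalized. This proves (b). ∎

### 5.3. Proofs of the universality statements

The map $\varphi(t)=t/(1-t^2)$ is a homeomorphism from $(-1,1)$ to $\mathbb R$.

**Proof of Theorem 1(b).** In the equations of $V$, substitute $u_i=\varphi(t_i)$ and clear denominators by powers of the $1-t_i^2$. The resulting $W$ is homeomorphic to $V$. Apply Proposition 8(a). ∎

**Proof of Theorem 1(a).** There is an integer polynomial $G$ with
$$S=\{s:\exists u\ \ G(s,u)=0\}.$$
To obtain it, write $S$ using equations and strict inequalities, and replace each $g>0$ by $gu^2=1$ with a new variable $u$. Then use sums of squares for conjunctions and products for disjunctions.

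Substitute $u_i=\varphi(t_i)$ and clear denominators, obtaining $F(s,t)$. Carry out the construction of Section 5.2 with one addition, made before inserting the spacers. Store further copies of $s_1,\dots,s_k$ together in one new cell, in this order, and tie each to its other copies as before.

By the proof of Proposition 8, the $k$ corresponding eigenvalues range over exactly the increasing affine images of the points of $S\cap(-1,1)^k$. By invariance, these images form $S$. ∎

**Proof of Corollary 3.** (a) For a complex on $\{1,\dots,d\}$, define $V$ by $\sum u_i=1$ and by $\prod_{i\in\sigma}u_i=0$ for every nonface $\sigma$. Let $u^+$ be the coordinatewise positive part of $u$. The straight-line homotopy from $u$ to $u^+/\sum_i u_i^+$ is a deformation retraction of $V$ onto the complex. Apply Theorem 1(b).

(b) For algebraic $\gamma>0$, the set $\{s_1<s_2<s_3:s_3-s_2=\gamma(s_2-s_1)\}$ is semialgebraic over $\mathbb Q$. Apply Theorem 1(a).

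(c) Given $G(u)$, substitute $u_i=t_i'/(1-t_i)$ and clear denominators. Every rational number has this form with $t_i,t_i'\in(-1,1)\cap\mathbb Q$. So $W$ has a rational point exactly when $G$ has a rational zero. Apply Proposition 8(b), and note that a rational spectrum can be scaled to an integer one. ∎

**Proof of Theorem 2(b) and (c).** All three problems of Theorem 2 lie in $\exists\mathbb R$. Quantify over $A$, a diagonal matrix $D$ and a matrix $U$. Require $U^{\mathsf T}U=I$, $AU=UD$, and the stated conditions on the entries of $A$ and $D$.

For hardness, use the standard $\exists\mathbb R$-complete problem of solving a system of equations of the forms
$$u_i=1,\qquad u_i+u_j=u_l,\qquad u_iu_j=u_l. \tag{11}$$
General polynomial systems reduce to this form by introducing variables for intermediate results.

Substitute $u_i=\varphi(t_i)$ and clear denominators. The degrees and coefficients are bounded, so $T$ and $\mathbf m$ are constructed in polynomial time. If (11) is solvable, Proposition 8(a) realizes $\mathbf m$ as an ordered list. If $\mathbf m$ is realizable in any order, Proposition 8(c) gives a zero $t$ at which every $\varphi(t_i)$ is defined, and hence a solution of (11). ∎

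## 6. Prescribed integer spectra

When the spectrum is prescribed, the unknowns must be carried by the matrix entries. We use the residues in (3) at a single vertex, where the contributions of the children add.

### 6.1. Branches and their loads

Fix $k\ge5$ and put $Y=\{0,1,\dots,k-1\}$. Call $2,\dots,k-2$ the *ports*. A *label* for a set $S$ of ports is a set $Q$ consisting of one rational number in $(y-1,y)$ for each $y\in S$.

We use three kinds of rooted *branch*, each with an intended zero set $Z^*$.

| Branch | Tree | Ports | $Z^*$ |
|---|---|---|---|
| buffer | path on two vertices | none | $\{0,1\}$ |
| spider | $(j,d)$-spider, $1\le j\le3$ | a set $S$ of size $j$ | $\{0\}\cup S$ |
| broom | a root whose only child is the root of a $(3,d)$-spider | a set $S$ of size 3 | $\{0,1\}\cup S$ |

Each spider and broom has a label $Q$ for its ports. Call a matrix on a branch with root $c$ *admissible* if $Z_c=Z^*$ and, for a spider or broom, $P_u=Q$ at the centre $u$ of the spider. Then $c$ is tight. Its inner polynomial is $p_Q^d$, or 1 for a buffer.

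A *load* of the branch is a vector $\theta\mu_c\in\mathbb R^Y$, where $\theta>0$ and the matrix is admissible. By Section 2, the set of loads does not depend on $d$.

**Lemma 9.**

(a) *The loads of a buffer are all vectors that are positive at 0 and 1 and zero elsewhere.*

(b) *The loads of a spider are the positive multiples of one rational vector, which is positive on $Z^*$.*

(c) *For two ports and any positive rational ratio, one can compute in polynomial time a label for which the spider's loads at those ports have that ratio. Moreover, its load at 0 can be made at most $5k$ times its total load on the ports.*

(d) *For a broom, one can compute an invertible $3\times3$ matrix $M$ with positive rational entries such that its loads, restricted to its ports, are exactly*
$$M(a,b,c)^{\mathsf T}\qquad\text{with } a,b,c>0,\quad ac=b^2.$$

*Proof.* Part (a) follows from the description of paths. For (b), $Z^*$ interlaces $Q$, and the function at the root must be $p_{Z^*}/p_Q$.

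(c) Let the ports be $y<y'$ and the desired ratio be $b:b'$, with $b+b'=1$. Consider
$$G(z)=\frac\kappa z+\frac b{z-y}+\frac{b'}{z-y'}.$$
If $\kappa\ge4k$, then $G$ is positive at $y-\frac12$ and at $y'-\frac12$. Its two zeros therefore lie in $(y-\frac12,y)$ and $(y'-\frac12,y')$.

The value of $\kappa$ for which $G(q)=0$ is
$$\kappa(q)=q\Bigl(\frac b{y-q}+\frac{b'}{y'-q}\Bigr).$$
On $(y-\frac12,y)$ this increases from below $2k$ to infinity. Bisection finds, in polynomial time, a rational $q$ with $4k\le\kappa(q)\le5k$. The numerator of $G$ is then a rational quadratic with one rational root, so both zeros are rational. Use them as the label.

(d) Write $Z=Z^*$. For an admissible matrix we have $f_u=R/p_Q$ with $R$ monic of degree 4. The recursion at the root gives
$$p_Z=(z-\beta)R-wp_Q,\qquad w>0.$$
Since $p_Q$ does not vanish on $Z$, we have $\beta\notin Z$. The residue vector at the root is
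$$\mu(y)=\frac{R(y)}{p_Z'(y)}=\frac{w\,p_Q(y)}{(y-\beta)p_Z'(y)}\qquad(y\in Z). \tag{12}$$
At 0 and 1, the polynomial $p_Q$ has the same sign while $p_Z'$ has opposite signs. Positivity therefore forces $0<\beta<1$.

Conversely, given $\beta\in(0,1)$, put
$$w=-p_Z(\beta)/p_Q(\beta)>0,\qquad R=(p_Z+wp_Q)/(z-\beta).$$
Since $Z$ interlaces $Q\cup\{\beta\}$, the numbers in (12) are positive. Thus $p_Z/R=z-\beta-wp_Q/R$ lies in $\mathcal F$ and has four poles. By (1) and (2), $R/p_Q$ lies in $\mathcal F$ and has pole set $Q$. A spider realizes it, so every $\beta\in(0,1)$ occurs.

Write $\beta=t/(s+t)$ with $s,t>0$, and put $\ell_y=ys+(y-1)t$. By (12), the loads on $S$ are the positive multiples of
$$\Bigl(\frac{p_Q(y)}{p_Z'(y)}\prod_{y'\in S\setminus\{y\}}\ell_{y'}\Bigr)_{y\in S}.$$
The entries are quadratic forms in $s,t$ with positive rational coefficients. They are linearly independent, because the $\ell_y$ are pairwise nonproportional. Let $M$ be their coefficient matrix in the basis $s^2,st,t^2$. ∎

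### 6.2. Forcing the sum of the loads

Put
$$\delta=\frac1{10k^2},\qquad B=\{y-\delta:1\le y\le k-1\},\qquad C=B\cup\{-k,k\}.$$
Then $Y$ interlaces $B$, and $C$ interlaces $Y$. Define $\sigma,\tau\in\mathbb Q^Y$ by
$$\frac{p_B}{p_Y}=\sum_y\frac{\sigma(y)}{z-y},\qquad \tau(y)=\bigl((k-1)^2-y^2\bigr)\sigma(y).$$
Thus $\tau$ is positive except at $k-1$, where it vanishes. The vector $\sigma$ is a probability vector with
$$\sigma(0)=\prod_{y=1}^{k-1}(1-\delta/y)\ge1-k\delta.$$
Consequently,
$$5k\sum_{y\ge2}\tau(y)\le\tfrac12(k-1)^2<\tau(0). \tag{13}$$

**Proposition 10.** *Given $k$ and a finite family of branches, specified by their kinds, ports and labels, one can construct a tree and an integer spectrum in time polynomial in $k$ and the size of these data. The spectrum is realizable if and only if the branches have loads $\omega_c$ with $\sum_c\omega_c=\tau$.*

*Proof.* Choose the parameters $d_c$ of the spiders and brooms by applying Lemma 5 to their labels $Q_c$. Put
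$$G_1=\prod_c p_{Z_c^*},\qquad G_2=\prod_{c\text{ not a buffer}}p_{Q_c}^{d_c}.$$
Define successively
$$K=1+\deg(G_1G_2),\quad K'=1+\deg(p_Y^KG_1G_2),\quad K''=1+\deg\bigl(p_B^{(K+1)K'}p_Y^KG_1G_2\bigr).$$

Take a vertex $v$ whose children are the roots of the given branches and of $K+1$ copies of the $(k-1,K')$-spider. Call these copies the *large spiders*. Then $h(v)=k$. Cap this tree with $K''$ paths, obtaining a tree $H$ with root $g$. Counting vertices shows that $e(H)$ is the degree of
$$I^*=p_C^{K''}\,p_B^{(K+1)K'}\,p_Y^K\,G_1G_2.$$

Let $x_1<\dots<x_n$ be the distinct roots of $I^*$, and let $e_i$ be their multiplicities. All the $x_i$ are rational. Let $T$ and $\mathbf m$ be as in Lemma 4, applied to the single tree $H$. Extend the $x_i$ to an increasing rational sequence $\lambda$ with $\lambda_{2i+1}=x_i$. The integer spectrum is obtained by clearing denominators. All sizes are polynomial. Scaling does not affect realizability, so we work with $\lambda$.

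*Suppose the spectrum is realized.* By Lemma 4(a), $g$ is tight and $I_g=I^*$. By (T), the vertex $v$ and the roots of the large spiders are tight. Hence
$$I^*=p_{Z_v}^{K''}\cdot\prod_{u\text{ large}}p_{P_u}^{K'}\cdot p_{P_v}^K\cdot\prod_c p_{Z_c}I_c,$$
where $c$ runs over the given branches, $|Z_v|=k+1$, $|P_u|=k-1$ and $|P_v|=k$.

Only the elements of $C$ have multiplicity at least $K''$ in $I^*$, so $Z_v=C$. Cancel this factor. Only the elements of $B$ now have multiplicity at least $K'$, so $P_u=B$ for every large spider. Cancel again, and conclude in the same way that $P_v=Y$. What remains is
$$\prod_c p_{Z_c}\prod_c I_c=G_1G_2.$$

Every $Z_c$ lies in $Y$, and $G_2$ has no root in $Y$. Thus $G_2$ divides $\prod_cI_c$. But $\deg G_2=\sum_c e(T_c)$. Every branch is therefore tight, and
$$\prod_cI_c=G_2,\qquad\prod_cp_{Z_c}=G_1.$$
By (T) and Lemma 5, the centre of each spider or broom has its label as its pole set.

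We next show that $Z_c=Z_c^*$. List both sets in increasing order. By interlacing, the $(i+1)$st zero of a spider exceeds the $i$th element of its label. Being an integer, it is at least the $i$th port. By interlacing twice, the same holds for the $(i+2)$nd zero of a broom. In every branch, the first zero is at least 0 and the second is at least 1. Hence $Z_c\ge Z_c^*$ term by term. The identity $\prod_cp_{Z_c}=G_1$ says that the total sums agree, so equality holds throughout.

All branches are therefore admissible, and $\omega_c=a_{vc}^2\mu_c$ is a load. Each large spider has residue vector $\sigma$. Since $f_v=(z^2-k^2)p_B/p_Y$, comparing residues in (3) gives
$$(k^2-y^2)\sigma(y)=\theta\sigma(y)+\sum_c\omega_c(y), \tag{14}$$
where $\theta=\sum_{u\text{ large}}a_{vu}^2$. All loads vanish at $k-1$. Thus $\theta=k^2-(k-1)^2$, and $\sum_c\omega_c=\tau$.

*Conversely, suppose such loads exist.* Choose admissible matrices and edge entries producing them. Realize $p_Y/p_B$ on each large spider, and choose their edge entries so that $\theta=k^2-(k-1)^2$. Then (14) holds, and a suitable $a_{vv}$ gives $f_v=p_C/p_Y$.

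Extend the matrix to the cap, taking for $Z_g$ a set of even-indexed $\lambda$'s that interlaces $C$. Then $g$ is tight and $I_g=I^*$. Lemma 4(b) realizes the spectrum. ∎

### 6.3. Proof of Theorem 2(a)

Membership in $\exists\mathbb R$ was shown in Section 5.3. For hardness, start with a system (11).

**Step 1: a homogeneous system in positive variables.** Write each unknown as a difference of two positive variables, and introduce a positive variable $o$ to play the role of 1. For each product $ss'$ that appears, introduce positive variables $p,b$ with
$$ss'=b^2,\qquad op=b^2,$$
and replace that product by $p$ in the original equation.

We obtain homogeneous linear equations together with equations of the form $ac=b^2$. Any positive solution can be scaled to have $o=1$. So this system has a positive solution exactly when (11) is solvable. Write each linear equation with positive coefficients on both sides, and discard variables that do not occur.

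**Step 2: fixing the pattern of the system.** Make three changes.

1. Replace each equation $ac=b^2$ by three linear equations
$$w_i=M_{i1}a+M_{i2}b+M_{i3}c\qquad(i=1,2,3). \tag{15}$$
The $w_i$ are new *broom variables*, and the positive coefficients $M_{ij}$ will be specified below. Call the other variables *ordinary*.

2. Using chains of copies joined by equalities, arrange that each ordinary variable occurs at most three times.

3. Replace each occurrence of an ordinary variable $s$ by a new *link variable* $s'$, and add the equation $s=s'$.

Each broom variable now occurs once. Each link variable occurs in exactly two equations. Each ordinary variable occurs only in equations $s=s'$, and in at most three of them.

Let $r$ be the number of equations, and put $k=2r+3$. Assign the $2r$ ports bijectively to the $2r$ sides of the equations. For a load $\omega$, call $\omega(y)/\tau(y)$ its *normalized value* at the port $y$.

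**Step 3: choosing the branches.**

- For each triple of broom variables, take a broom on the three ports where they occur, with label points $y-\frac12$. In (15), use the matrix from Lemma 9(d), with row $y$ divided by $\tau(y)$. Identify the $w_i$ with the broom's normalized loads. Since the matrix is invertible, (15) holds for some load of the broom exactly when $ac=b^2$.

- For each ordinary variable $s$, take a spider on the ports where it occurs, with label points $y-\frac12$. By Lemma 9(b), its normalized loads can be written $\gamma_ys$, with known positive rationals $\gamma_y$ and arbitrary $s>0$. Rewrite the corresponding equations $s=s'$ as $\gamma_ys=\gamma_ys'$.

- For each link variable, use Lemma 9(c) to choose a two-port spider whose normalized loads are proportional to its two coefficients. Identify the variable with the factor of proportionality.

- For each equation, use Lemma 9(c) to choose a *slack spider* on its two ports, with equal normalized loads.

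- Add one buffer.

At each port, the normalized loads of the branches other than the slack spider add up to the corresponding side of the equation.

**Step 4: equivalence.** Suppose the loads sum to $\tau$. Then both sides of each equation equal 1 minus the normalized load of its slack spider. The two sides are equal, so the system has a positive solution.

Conversely, take a positive solution. By homogeneity, scale it so that the corresponding loads are as small as we wish. Both sides of each equation are then equal and less than 1, and its slack spider can fill both ports exactly to $\tau$.

By Lemma 9(c) and (13), the slack spiders together contribute at most $\frac12(k-1)^2<\tau(0)$ at 0. They contribute nothing at 1. For a sufficiently small solution, the remaining deficits at 0 and 1 are therefore positive, and the buffer supplies them. At $k-1$, both $\tau$ and all loads vanish. So the loads sum to $\tau$.

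Proposition 10 now gives, in polynomial time, a tree and an integer spectrum that is realizable exactly when (11) is solvable. This completes the proof of Theorem 2. ∎

## 7. Remaining questions

The trees in Section 6 have unbounded diameter. For prescribed integer spectra on trees of bounded diameter, we have proved only NP-hardness. We also do not know the least diameter for which Theorem 1 holds, or whether the factor $\mathbb R^N$ in Theorem 1(b) can always be removed. The rigid examples of [2] show that it can be removed, with no restriction on the diameter, when $V$ is a point.
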